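\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem, hyperref}

\title{Amenable covers of graph products of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\AME}{\mathcal{AME}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
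\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\begin{abstract}
Let $G_L$ be a graph product of arbitrary non-trivial amenable groups over a finite flag complex $L$. We prove that the amenable category of $G_L$, and of each of its finite index subgroups, is a covering number of the Davis chamber of $L$. If no vertex group has order two, this number is the virtual cohomological dimension of the right-angled Coxeter group $W_L$, which removes the finiteness hypotheses from a theorem of Li. For right-angled Coxeter groups themselves the answer involves the stable homotopy groups of spheres, and it can exceed the lower bound from Bredon cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category counts how many null-homotopic open sets are needed to cover a space. Coarser invariants arise if one only constrains the fundamental groups of the open sets. The \emph{amenable category} of a space is the least $n$ such that it is a union of open sets $U_0,\dots,U_n$ whose path components all have amenable image in the fundamental group. It controls the vanishing of simplicial volume~\cite{Gro82} and of homology growth~\cite{Sau16,HS22}, and its general theory is developed in~\cite{CLM22}. For a group $G$, we write $\cat_\AME(G)$ for the amenable category of $BG$.

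This article concerns the graph product $G_L$ of non-trivial groups $(G_v)_{v\in V}$ over a finite flag complex $L$ with vertex set $V$. The vertex groups $\IZ$ and $\IZ/2$ give the right-angled Artin group $A_L$ and the right-angled Coxeter group $W_L$, respectively. The closest earlier results are the following.
\begin{itemize}
\item Li proved that $\cat_\AME(A_L)=\vcd(W_L)$. More generally, he showed that $\cat_\AME(G_L)\le\vcd(W_L)$ for amenable vertex groups, with equality if they are residually finite and of type~$F$ \cite[Lemma~3.1 and Theorem~3.5]{Li23}.
\item Fisher--Hughes--Leary gave lower bounds for the amenable category by Betti numbers over division rings, which they computed for Artin kernels and for graph products of amenable RFRS groups~\cite{FHL24}.
\item Gkeneralis--Prassidis obtained the upper bound $\dim(L)+1$ for graph products of pairs of amenable groups, and exact values in cases that reduce to Li's theorem~\cite{GP26}.
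\end{itemize}

We treat all amenable vertex groups, including those that are finite, infinitely generated, or not residually finite. The answer is expressed through the \emph{Davis chamber} and its \emph{mirrors},
\[
K=\{x\in[0,1]^V\mid \supp(x)\in L\}\,,\qquad K_v=\{x\in K\mid x_v=1\}\,.
\]
The \emph{type} of a subset of $K$ is the set of all $v\in V$ for which it meets $K_v$. Call a set $T\subset V$ \emph{elementary} if every vertex of $T$ is non-adjacent to at most one other vertex of $T$, and any two non-adjacent vertices of $T$ both carry groups of order two. The elementary sets form a simplicial complex $N\supset L$. We define the \emph{width} $\wid(L,N)$ as the least $n$ for which $K$ is a union of open sets $U_0,\dots,U_n$ all of whose components have elementary type. It depends only on $L$ and on which vertex groups have order two.

\begin{thm}[Corollary~\ref{cor:main}]\label{thm:A}
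Let $G_L$ be a graph product of non-trivial amenable groups over a finite flag complex $L$. Then
\[
\cat_\AME(G_L)=\wid(L,N)\,.
\]
The amenable category takes the same value on every subgroup of $G_L$ that contains a finite index subgroup of $\ker(G_L\to\prod_{v}G_v)$.
\end{thm}

In particular, the amenable category of these groups does not drop on passing to finite index subgroups. Computing the width is a problem about a finite complex, in the spirit of Lebesgue's covering theorem for the cube. It has a closed solution unless vertex groups of order two occur in one particular configuration.

\begin{thm}[Corollary~\ref{cor:vcd}]\label{thm:B}
Let $G_L$ be a graph product of non-trivial amenable groups over a finite flag complex $L$. The equality
\[
\cat_\AME(G_L)=\vcd(W_L)
\]
holds if no vertex group has order two. It also holds if $G_L$ is non-amenable and no induced $4$-cycle of $L$ has groups of order two at a pair of opposite vertices. In general, there is an algorithm that decides from $L$ and $N$ whether it holds.
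\end{thm}

By Theorems~\ref{thm:A} and~\ref{thm:B}, every subgroup of $A_L$ containing the commutator subgroup, such as the Bestvina--Brady group, has amenable category $\vcd(W_L)$, whatever its finiteness properties.

One might hope for a cohomological formula in the remaining cases as well. The natural candidate is the lower bound from Bredon cohomology~\cite[Corollary~7.7]{CLM22}. The next result rules it out and shows that homotopy theory has to enter the answer.

\begin{thm}[Theorem~\ref{thm:stems}]\label{thm:C}
Let $a>b\ge1$. To every map $\alpha\colon S^a\to S^b$, the construction of Section~\ref{sec:stems} assigns a right-angled Coxeter group $W(\alpha)$ with
\[
\cat_\AME(W(\alpha))=\begin{cases}a+2&\text{if $\alpha$ is stably null-homotopic;}\\ a+3&\text{otherwise.}\end{cases}
\]
In both cases the lower bound from Bredon cohomology is at most $a+2$.
\end{thm}

We do not know whether the width is algorithmically computable in all cases.

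Li's lower bound comes from mod~$p$ homology growth~\cite{AOS21,OS24,Sau16,HS22}. That method cannot give Theorem~\ref{thm:A}: the reflection group of the right-angled dodecahedron has amenable category $3$, but none of its subgroups has homology growth in degree~$3$. We argue geometrically instead. The members of an amenable cover lift to sets lying near flats in the associated building. We map the chamber into the building by repeatedly zigzagging across walls, until no path of non-elementary type stays near one of these flats, and then pull the cover back. The zigzags are reminiscent of Bing's crooked separators~\cite{Bin51}.

\section{Preliminaries}

\subsection{Generalised LS-category}
A \emph{family} of subgroups of a group $G$ is a non-empty collection $\F$ that is stable under conjugation and under passing to subgroups. An example is the family $\AME$ of amenable subgroups. Following~\cite{CLM22}, with the normalisation of~\cite{Li23}, we let $\cat_\F(G)$ be the least $n$ such that $BG$ is a union of open sets $U_0,\dots,U_n$ whose path components have fundamental groups with image in $\F$. For a subgroup $\Gamma$, let $\F|_\Gamma$ consist of the members of $\F$ contained in $\Gamma$.

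\begin{lem}[{\cite[Lemma~2.2]{Li23}}]\label{lem:basic}
For families $\F\subset\F'$ of subgroups of $G$ and a subgroup $\Gamma\subset G$, we have $\cat_{\F'}(G)\le\cat_\F(G)$ and $\cat_{\F|_\Gamma}(\Gamma)\le\cat_\F(G)$.
\end{lem}

\subsection{Graph products of groups}
Throughout, $L$ is a finite flag complex with vertex set $V$, the groups $(G_v)_{v\in V}$ are non-trivial, and $N$ is the complex of elementary sets. Simplices are regarded as subsets of $V$, the empty set included. Non-adjacent vertices are understood to be distinct. For a simplicial complex $J$ with vertices in $V$ and $U\subset V$, we denote by $J_U$ the full subcomplex on $U$.

The \emph{graph product} $G_L$ is obtained from the free product of the $G_v$ by making $G_v$ and $G_w$ commute whenever $v$ and $w$ are adjacent. For $T\subset V$, the subgroup $G_T$ generated by $(G_v)_{v\in T}$ is the graph product over $L_T$. If $T$ is elementary, then $G_T$ is a direct product of vertex groups and infinite dihedral groups. Otherwise $G_T$ contains a free product $G_s*G_t$ with $|G_t|\ge3$ or a free product $G_s*G_{\{t,u\}}$. So for amenable vertex groups, $T$ is elementary if and only if $G_T$ is amenable.

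Davis' formula~\cite[Corollary~8.5.5]{Dav08}, applied to $W_L$ and to its subgroups $W_{L_U}$, gives
\begin{equation}\label{eqn:vcd}
\vcd(W_L)=\max\{k\mid \widetilde H^{k-1}(L_U;\IZ)\neq0\text{ for some }U\subset V\}\,.
\end{equation}

\subsection{Mirrored complexes}
We use the language of~\cite[Chapter~5]{Dav08}. A \emph{mirrored complex} is a finite CW-complex $Y$ with subcomplexes $(Y_v)_{v\in V}$. Types of subsets and of points are defined as for $K$, and the type of a cell is that of its interior. We put $Y_T=\bigcap_{v\in T}Y_v$ and $Y^T=\bigcup_{v\in T}Y_v$, with $Y_\emptyset=Y$. We call $Y$ \emph{elementary} if each of its points has elementary type. A map, or a map of cellular chain groups, is \emph{mirrored} if it preserves the mirror indexed by $v$ for every $v$.

For a simplicial complex $J$ with vertices in $V$, let
\[
K(J)=\{x\in[0,1]^V\mid\supp(x)\in J\}\,,\qquad K(J)_v=\{x\in K(J)\mid x_v=1\}\,.
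\]
Thus $K=K(L)$. The cube complex $K(J)$ is the cone on $\partial K(J)\coloneqq K(J)^V$, which is homeomorphic to $J$ by radial projection. For $T\in J$, the subcomplex $K(J)_T$ is the cone on the link of $T$, and so it is contractible.

Consequently every elementary mirrored complex $Y$ has a cellular mirrored map to $K(N)$, and any two mirrored maps $Y\to K(N)$ are homotopic through mirrored maps. Both statements follow by induction over skeleta, sending a cell of type $T$ into $K(N)_T$.

\begin{lem}\label{lem:width}
For $n\ge 0$, the following are equivalent:
\begin{enumerate}
\item\label{w1} $\wid(L,N)\le n$;
\item\label{w2} there is a mirrored map from $K$ to an elementary mirrored complex of dimension at most $n$;
\item\label{w3} there is a mirrored map from $K$ to the $n$-skeleton $K(N)^{(n)}$.
\end{enumerate}
\begin{proof}
Assume~\ref{w1}. Finitely many components of the sets $U_i$ cover $K$. Their nerve $Y$ has dimension at most $n$. Let $Y_v$ be the full subcomplex on the components that meet $K_v$. A non-empty intersection $Y_T$ contains a vertex, so $Y$ is elementary. A partition of unity gives a mirrored map $K\to Y$, which proves~\ref{w2}. Composing with a cellular mirrored map to $K(N)$ shows that~\ref{w2} implies~\ref{w3}.

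Assume~\ref{w3}. In the barycentric subdivision of $K(N)^{(n)}$, the open stars of the barycentres of the $i$-cubes are pairwise disjoint. Each has the same type as the corresponding cube, and this type is elementary. Taking for $U_i$ the preimage of their union proves~\ref{w1}.
\end{proof}
\end{lem}

\begin{cor}\label{cor:suspension}
Let $\wid(L,N)\le n$ and $\emptyset\ne U\subset V$. Then the suspension $\Sigma L_U\to\Sigma N_U$ of the inclusion factors up to homotopy through a complex of dimension at most $n$. In particular, $\widetilde H^{k-1}(N_U;\IZ)\to\widetilde H^{k-1}(L_U;\IZ)$ is zero for $k>n$.
\begin{proof}
The inclusion $K\to K(N)$ is homotopic through mirrored maps to a map into the $n$-skeleton. Hence $K/K^U\to K(N)/K(N)^U$ deforms into the $n$-skeleton. Shrinking the coordinates outside $U$ to zero identifies this map with $\Sigma L_U\to\Sigma N_U$ up to homotopy equivalence.
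\end{proof}
\end{cor}

\subsection{Right-angled buildings}\label{sec:buildings}
For a mirrored complex $Y$, let $X(Y)=(G_L\times Y)/{\sim}$, where $(g,y)\sim(g',y)$ if $g^{-1}g'\in G_T$ for the type $T$ of $y$. This is a $G_L$-CW-complex with quotient $Y$. The space $X=X(K)$ is the \emph{building} of $G_L$. It is a CAT(0) cube complex~\cite{Dav98}. We identify $K$ with $\{[1,x]\mid x\in K\}$ and view the coordinates $x_v$ as invariant $1$-Lipschitz functions on $X$.

\begin{lem}\label{lem:components}
If $C\subset K$ is path-connected of type $T$, then the path components of its preimage in $X$ are the sets $gG_TC$, indexed by the cosets $gG_T$.
\begin{proof}
The set $G_TC$ is path-connected because $C$ meets $gC$ for all $g\in G_v$ with $v\in T$. The function $[g,x]\mapsto gG_T$ is well defined and locally constant over the open set $K\setminus K^{V\setminus T}$, which contains $C$.
\end{proof}
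\end{lem}

The group $Q=\ker(G_L\to\prod_vG_v)$ acts freely on $X$. The quotient $X/Q$ is obtained from $(\prod_vG_v)\times K$ by identifying $(g,x)$ with $(g',x)$ if $g_v=g'_v$ for all $v$ with $x_v<1$. This polyhedral product depends only on the underlying \emph{sets} of the vertex groups, and it does so functorially (compare~\cite{Dav12} and~\cite[Lemma~2.7]{Li23}). Let $G_v'$ be cyclic of order $\min\{|G_v|,3\}$. As a set, $G'_v$ is a retract of $G_v$. Hence
\begin{equation}\label{eqn:retract}
Q'=\ker\Bigl(G'_L\to\prod_vG'_v\Bigr)\ \text{ is isomorphic to a retract of }Q\,.
\end{equation}
The two graph products $G_L$ and $G_L'$ have the same elementary sets.

\section{Generalised LS-category of graph products}

One half of Theorem~\ref{thm:A} is formal.

\begin{lem}\label{lem:upper}
If a family $\F$ of subgroups of $G_L$ contains $G_T$ for all $T\in N$, then $\cat_\F(G_L)\le\wid(L,N)$.
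\begin{proof}
The Borel construction $EG_L\times_{G_L}X$ is a model for $BG_L$ and projects to $K$. By Lemma~\ref{lem:components}, each path component of the preimage of a connected open set of type $T$ has fundamental group with image in a conjugate of $G_T$. So a cover realising the width pulls back to a cover as required.
\end{proof}
\end{lem}

The lower bound will be reduced to finite vertex groups by~\eqref{eqn:retract}. \emph{In Sections~\ref{sec:walls}--\ref{sec:flats} all vertex groups are finite.} Then $X$ is locally finite, and $G_L$ acts on it properly and cocompactly. We write $d$ for the CAT(0) metric.

\subsection{Walls}\label{sec:walls}
For $t\in V$, let $\lk(t)$ be the set of neighbours of $t$, let $\st(t)=\lk(t)\cup\{t\}$, and define a $1$-Lipschitz function on $X$ by
\[
h_t=\max\{x_s\mid s\notin\st(t)\}\,,
\]
with $\max\emptyset=0$. Where $h_t>0$, we have $x_t=0$. The \emph{walls of type $t$} are the translates of $H_t=G_{\st(t)}K_t$. For such a wall $H=gH_t$, put
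\[
\nu(H)=gG_{\st(t)}\{x\in K\mid h_t(x)<1\}\,.
\]
By Lemma~\ref{lem:components}, the walls of type $t$ are the components of $\{x_t=1\}$, and their neighbourhoods $\nu(H)$ are the components of $\{h_t<1\}$.

The formula $[g,x]\mapsto(gG_{\lk(t)},x_t)$ defines an equivariant map from $X$ to the Bass--Serre tree of $G_L=G_{V\setminus\{t\}}*_{G_{\lk(t)}}G_{\st(t)}$. The wall $gH_t$ is the preimage of the vertex $gG_{\st(t)}$. Its \emph{sides} are the preimages of the components of the complement of this vertex. They are disjoint open sets whose union is the complement of the wall. So a connected set that misses a wall lies in one side, and the union of a wall with one of its sides is connected. The sides of $H_t$ are indexed by $a\in G_t$, the side with index $a$ meeting $G_{\st(t)}K$ in $aG_{\lk(t)}(K\setminus K_t)$.

\begin{lem}\label{lem:walls}
Walls have the following properties.
\begin{enumerate}
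\item Every wall is closed and convex.
\item Distinct walls of equal or non-adjacent types are disjoint. The only walls meeting $K$ are the $H_v$ with $v\in V$.
\item A wall that is disjoint from a wall $H$ is disjoint from $\nu(H)$, and it has distance at least $1$ from $H$.
\end{enumerate}
\begin{proof}
(i) The group $G_t$ fixes $H_t$ pointwise and permutes its sides freely. So $H_t$ is the fixed set of a group of isometries of a CAT(0) space.

(ii) Walls of type $t$ are components of $\{x_t=1\}$, and $x_sx_t=0$ for non-adjacent $s$ and $t$.

(iii) Let $H=H_t$. A wall meeting $\nu(H)$ has the form $gH_v$ with $g\in G_{\st(t)}$ and $v\in\st(t)$. It contains the non-empty subset $g(K_v\cap K_t)$ of $H$. Finally, along a path that starts in $H$ and leaves $\nu(H)$, the function $h_t$ takes the values $0$ and~$1$.
\end{proof}
\end{lem}

\subsection{Zigzag maps}
The following self-maps of $X$ force a path that runs from one wall to a disjoint wall to meet further walls, without losing any that it already meets.

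\begin{lem}[Zigzag maps]\label{lem:zigzag}
Let $\delta=2|V|\diam(K)$. For every set $\calH$ of walls there is a continuous map $\Phi\colon X\to X$ with the following properties.
\begin{enumerate}
\item\label{z1} It moves points by at most $\delta$ and maps every wall into itself.
\item\label{z2} If $S$ is a side of a wall not in $\calH$, then $\Phi(X\setminus S)\subset X\setminus S$.
\item\label{z3} If a path-connected set $C\subset X$ meets a wall $H\in\calH$ and a wall disjoint from $H$, then every side of $H$ contains a wall that meets $\Phi(C)$.
\end{enumerate}
\begin{proof}
For each $t\in V$ we construct a map $\phi_t$ that satisfies~\ref{z1} with the constant $2\diam(K)$, satisfies~\ref{z2}, and satisfies~\ref{z3} for walls $H$ of type $t$. The composition of the $\phi_t$ in any order is then as required, since the hypothesis and the conclusion of~\ref{z3} persist under maps that send every wall into itself.

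Let $Z$ be the tree obtained from $G_t\times[-1,1]$ by collapsing $G_t\times\{-1\}$ to a point. Choose a path $\theta\colon[0,1]\to Z$ from $(1,0)$ to $(1,1)$ that visits every leaf $(a,1)$ at some time in the open interval $(0,1)$.

Let $H\in\calH$ be of type $t$, and let $p=[g,x]\in\nu(H)$ with $h\coloneqq h_t(x)>0$. Write $x=y+hz$, where $y$ is supported in $\lk(t)$ and $z$ is supported in $V\setminus\st(t)$. The largest coordinate of $z$ is $1$. With $e_t$ the standard basis vector, define
\[
\iota_p\colon Z\to X\,,\qquad \iota_p(a,r)=\begin{cases}[ga,\,y+rz]&\text{if }r\ge0;\\ [ga,\,y-re_t]&\text{if }r\le0.\end{cases}
\]
The point $y-re_t$ lies in $K$ because $L$ is flag. The map $\iota_p$ does not depend on the representative $g$, because the type of $x$ equals that of $y$ and is contained in $\lk(t)$. Its image contains $p=\iota_p(1,h)$ and lies in the closure of $\nu(H)$. We set
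\[
\phi_t(p)=\iota_p(\theta(h))
\]
for all such points $p$, and we let $\phi_t$ fix all other points. On a chamber $gK$ where it applies, the formula is continuous for $0<h\le1$, gives the identity for $h=1$, and has displacement tending uniformly to $0$ as $h\to0$. So $\phi_t$ is continuous. It moves points by at most $2\diam(K)$, since $gK$ meets $gaK$.

To verify~\ref{z1} and~\ref{z2}, let $p\in\nu(H)$ be as above and let $H'$ be a wall of type $u$. If $u\in\lk(t)$, then $x_u$ is constant on the connected set $\iota_p(Z)$. This set therefore lies in $H'$ or in a single side of $H'$, which gives both claims. If $u\notin\lk(t)$, then $x_u<1$ at $p$, so $p\notin H'$ and there is nothing to check for~\ref{z1}. If in addition $H'\notin\calH$, then $H'\ne H$. By Lemma~\ref{lem:walls}, the set $\nu(H)$ then lies in one side $S'$ of $H'$. Thus $p\in S'$ and $\phi_t(p)\in S'\cup H'$, which gives~\ref{z2}.

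For~\ref{z3} we may translate and assume $H=H_t$. By Lemma~\ref{lem:walls}, some path in $C$ starts in $H$ and leaves $\nu(H)$. It has an open subpath in $\nu(H)$ on which $h_t$ takes exactly the values in $(0,1)$. This subpath misses $H$, so it lies in $a_0G_{\lk(t)}K$ for a single $a_0\in G_t$. Given $a\in G_t$, choose a point $p=[a_0g,x]$ on it with $g\in G_{\lk(t)}$ and $\theta(h_t(x))=(a,1)$. Then $\phi_t(p)=[a_0ag,y+z]$ lies in the side with index $a_0a$. It also lies on a wall whose type is non-adjacent to $t$. That wall is disjoint from $H$, and so it is contained in the side with index $a_0a$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:deep}
Let $\calH$ and $\Phi$ be as in Lemma~\ref{lem:zigzag}. Let $S$ be a side of a wall $H\in\calH$ such that all walls contained in $S$ belong to $\calH$. Let $C$ be a path-connected set that meets $H$ and a wall disjoint from $H$. Then for every $k\ge1$, the set $\Phi^k(C)$ contains a point at distance at least $k$ from $X\setminus S$.
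\begin{proof}
Put $H^{(0)}=H$ and $S^{(0)}=S$. Inductively, Lemma~\ref{lem:zigzag}~\ref{z3} provides a wall $H^{(i)}\subset S^{(i-1)}$ that meets $\Phi^i(C)$. Choose a side $S^{(i)}$ of $H^{(i)}$ that is disjoint from $H^{(i-1)}$. The connected set $S^{(i)}\cup H^{(i)}$ misses $H^{(i-1)}$, so it lies in $S^{(i-1)}\subset S$. The induction continues because $H^{(i)}\in\calH$ and $\Phi^i(C)$ still meets $H^{(i-1)}$.

A path from $H^{(k)}$ to $X\setminus S$ leaves the nested sets $S^{(k-1)},\dots,S^{(0)}$ through the walls $H^{(k-1)},\dots,H^{(0)}$. By Lemma~\ref{lem:walls}, its length is at least $k$.
\end{proof}
\end{lem}

\subsection{Periodic flats}\label{sec:flats}
A \emph{flat} is a subspace $E\subset X$ isometric to some $\IR^r$ with $r\ge0$. We call it \emph{$\ell$-periodic} if there are elements of $G_L$ that preserve $E$ and act on it by translations of length at most $\ell$ whose vectors span $\IR^r$. A \emph{slab} in $E$ is the preimage of a compact interval, possibly a point, under a non-constant affine function. If $|G_v|=2$, we denote by $S_v$ the side of $H_v$ that is disjoint from $K$.

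\begin{lem}\label{lem:flats}
Let $E$ be an $\ell$-periodic flat.
\begin{enumerate}
\item\label{f1} The flat $E$ meets at most two sides of any wall $H$. If it meets two, then $E\cap H$ is a slab, and the two complementary half-spaces lie in different sides.
\item\label{f2} Let $s,t,u$ be distinct vertices with groups of order two, where $s$ is non-adjacent to $t$ and to $u$. Suppose that $E$ meets both sides of each of $H_s$, $H_t$, and $H_u$. Then every $p\in E\cap S_t$ satisfies
\[
d(p,H_t)\le\ell\cdot\bigl(d(p,X\setminus S_u)+2\bigr)\,.
\]
\end{enumerate}
\begin{proof}
\ref{f1} If $E$ meets two sides, then $E\cap H$ is closed and convex with disconnected complement. This complement is a union of open half-spaces, and two open half-spaces intersect unless their normals are opposite. So all the normals agree up to sign, and $E\cap H$ is a slab.

\ref{f2} The slab of $H_s$ is disjoint from those of $H_t$ and $H_u$, so the three slabs are parallel. Let $\eta\colon E\to\IR$ be the affine function with unit gradient such that $E\cap(S_s\cup H_s)=\{\eta\le0\}$. Since all three walls meet $K$, the walls $H_t$ and $H_u$ miss $S_s$, and $H_s$ misses $S_t$ and $S_u$. Hence the slabs of $H_t$ and $H_u$ lie in $\{\eta>0\}$, and $E\cap S_t$ and $E\cap S_u$ are the half-spaces above them.

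Choose $g\in G_L$ that translates $E$ and increases $\eta$ by some $\tau\in(0,\ell]$. The walls $g^iH_s$ are distinct, and hence pairwise disjoint. Let $i\ge1$. By Lemma~\ref{lem:walls}, the connected set $K\cup H_s\cup H_u$ misses $g^iH_s$. It contains the level set $\{\eta=0\}$, so it lies in the side $g^iS_s$. Therefore the slab of $g^iH_s$ lies above that of $H_u$, which implies $g^iH_s\subset S_u$. Now the connected set $X\setminus S_u$ misses $g^iH_s$ and contains $K$, so
\[
X\setminus S_u\subset g^iS_s\qquad\text{for all }i\ge1\,.
\]
Given $p\in E\cap S_t$, let $j\ge0$ satisfy $j\tau<\eta(p)\le(j+1)\tau$. Then $d(p,H_t)\le\eta(p)\le(j+1)\ell$. On the other hand, $p\notin g^iS_s$ for $1\le i\le j$. So every path from $p$ to $X\setminus S_u$ meets $j$ pairwise disjoint walls, and $d(p,X\setminus S_u)\ge j-1$.
\end{proof}
\end{lem}

Thus a flat as in~\ref{f2} cannot go far beyond $H_t$ without going far beyond $H_u$. We exploit this by zigzagging across the walls of $K$ at widely separated scales.

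\begin{prop}[Crumpled chambers]\label{prop:crumple}
For all $R,\ell>0$ there is a continuous map $f\colon K\to X$ with the following property. If $C\subset K$ is path-connected and $f(C)$ lies in the $R$-neighbourhood of an $\ell$-periodic flat, then the type of $C$ is elementary.
\begin{proof}
Write $V=\{v_1,\dots,v_m\}$. Let $\calH_i$ be the set of all walls other than the $H_{v_j}$ with $j>i$, and let $\Phi_i$ be the corresponding map from Lemma~\ref{lem:zigzag}. Starting from $r_m=R$, choose integers $k_i$ and define numbers $r_{i-1}$ for $i=m,\dots,1$ such that
\[
k_i>r_i+\ell(r_i+2)\,,\qquad r_{i-1}=r_i+\delta k_i\,.
\]
Let $f_0\colon K\to X$ be the inclusion, let $f_i=\Phi_i^{k_i}\circ f_{i-1}$, and put $f=f_m$.

Suppose that $C$ has type $T$ and that $f(C)$ lies in the $R$-neighbourhood of an $\ell$-periodic flat $E$. By Lemma~\ref{lem:zigzag}~\ref{z1}, each set $f_i(C)$ lies in the $r_i$-neighbourhood of $E$ and meets $H_v$ for all $v\in T$.

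Let $s,t\in T$ be non-adjacent and let $S$ be a side of $H_t$. The set $\calH_m$ contains all walls. So by Lemma~\ref{lem:deep}, some point of $f(C)$ has distance at least $k_m>R$ from $X\setminus S$. Hence $E$ meets every side of $H_t$, and by symmetry every side of $H_s$. Lemma~\ref{lem:flats}~\ref{f1} shows that $|G_s|=|G_t|=2$.

It remains to exclude that some $s\in T$ is non-adjacent to two vertices $t=v_i$ and $u=v_j$ of $T$ with $i<j$. In that case Lemma~\ref{lem:flats}~\ref{f2} applies, by the previous paragraph. The wall $H_t$ belongs to $\calH_i$, and so do all walls contained in $S_t$, as they miss $K$. By Lemma~\ref{lem:deep}, there is $q\in f_i(C)$ with $d(q,X\setminus S_t)\ge k_i$. The wall $H_u$ belongs to none of $\calH_1,\dots,\calH_i$, so $q\notin S_u$ by Lemma~\ref{lem:zigzag}~\ref{z2}. Choose $p\in E$ with $d(p,q)\le r_i$. Then $p\in S_t$ and
\[
k_i-r_i\le d(p,H_t)\le\ell\cdot\bigl(d(p,X\setminus S_u)+2\bigr)\le\ell(r_i+2)\,,
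\]
contrary to the choice of $k_i$.
\end{proof}
\end{prop}

\subsection{Amenable category}
We return to arbitrary vertex groups. Two facts about a group acting properly and cocompactly on a proper CAT(0) space are needed. Its amenable subgroups are finitely generated and virtually abelian~\cite[Corollary~B]{AB98}. Each of its finitely generated free abelian subgroups acts cocompactly by translations on some flat~\cite[Theorem~II.7.1]{BH99}.

\begin{thm}\label{thm:main}
Let $G_L$ be a graph product of non-trivial groups over a finite flag complex $L$, and let $Q=\ker(G_L\to\prod_vG_v)$. Let $\F$ be a family of subgroups of $G_L$ such that $G_T\in\F$ for all $T\in N$ and $F\cap Q$ is amenable for all $F\in\F$. Then every subgroup $\Gamma\subset G_L$ that contains a finite index subgroup of $Q$ satisfies
\[
\cat_{\F|_\Gamma}(\Gamma)=\wid(L,N)\,.
\]
\begin{proof}
Lemmas~\ref{lem:basic} and~\ref{lem:upper} give the inequality ``$\le$''. For the converse, view the group $Q'$ of~\eqref{eqn:retract} as a subgroup of $Q$. Then $\Gamma\cap Q'$ has finite index in $Q'$, and $\cat_{\F|_\Gamma}(\Gamma)\ge\cat_\AME(\Gamma\cap Q')$ by Lemma~\ref{lem:basic}. So it suffices to show that $\cat_\AME(\Gamma)\ge\wid(L,N)$ when the vertex groups are finite and $\Gamma$ is a finite index subgroup of $Q$.

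In this case $X/\Gamma$ is a compact model for $B\Gamma$. Let $\pi\colon X\to X/\Gamma$ be the covering map and let $U_0,\dots,U_n$ be an amenable open cover of $X/\Gamma$. Choose an open cover $U_0',\dots,U_n'$ with $\overline{U_i'}\subset U_i$.

Let $\Omega$ be a component of $\pi^{-1}(U_i)$ and put $\Omega'=\Omega\cap\pi^{-1}(\overline{U_i'})$. The stabiliser $A\subset\Gamma$ of $\Omega$ is amenable, and $\Omega/A$ is a component of $U_i$. This component meets $\overline{U_i'}$ in a compact set, so $A$ acts cocompactly on $\Omega'$. By the two facts above, a finite index subgroup of $A$ acts cocompactly by translations on a flat. Hence $\Omega'$ lies in a bounded neighbourhood of that flat. Only finitely many components of $U_i$ meet $\overline{U_i'}$, so the non-empty sets $\Omega'$ fall into finitely many $\Gamma$-orbits. Therefore there are $R,\ell>0$ such that, for every $i$, each connected subset of $\pi^{-1}(U_i')$ lies in the $R$-neighbourhood of an $\ell$-periodic flat.

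Let $f\colon K\to X$ be the map of Proposition~\ref{prop:crumple} for these constants. The $n+1$ open sets $(\pi\circ f)^{-1}(U_i')$ cover $K$. Their components are path-connected, and so they have elementary type. Thus $\wid(L,N)\le n$.
\end{proof}
\end{thm}

For amenable vertex groups, the family $\AME$ satisfies the hypotheses.

\begin{cor}[Amenable category of graph products]\label{cor:main}
Let $G_L$ be a graph product of non-trivial amenable groups, and let $\Gamma\subset G_L$ contain a finite index subgroup of $Q$. Then $\cat_\AME(\Gamma)=\wid(L,N)$.
\end{cor}

\begin{rem}
This also settles the case of graph products of pairs $(G_v,B_v)$ considered in~\cite{GP26}, where $G_v$ is amenable and $B_v$ is a proper subgroup. Form $X$, $Q$, and $N$ from abelian vertex groups of cardinality $[G_v:B_v]$. The graph product of pairs is an extension with kernel $Q$ and quotient $\prod_vG_v$, and it acts on $X$ over $K$, extending the action of $Q$~\cite{Dav12}. One of its subgroups is amenable as soon as it meets $Q$ in an amenable group. So the proof of Lemma~\ref{lem:upper} bounds its amenable category above by $\wid(L,N)$, and Corollary~\ref{cor:main} for $Q$ gives equality.
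\end{rem}

\subsection{Virtual cohomological dimension}
We now compare the width with $\vcd(W_L)$. The inequality below also follows from Corollary~\ref{cor:main} and Li's upper bound, which rests on~\cite{PP23}. We give a direct argument, modelled on Bestvina's construction~\cite{Bes93}.

\begin{prop}\label{prop:vcd}
We have $\wid(L,N)\le\vcd(W_L)$. Equality holds if $N=L$. It also holds if $V\notin N$ and no induced $4$-cycle of $L$ has groups of order two at a pair of opposite vertices.
\begin{proof}
Let $n=\vcd(W_L)$. If $n=0$, then $L$ is a simplex and the width is $0$. Let $n\ge1$ and $Y=K(N)^{(n)}$. We construct compatible maps $K_\sigma\to Y_\sigma$ by descending induction on $\sigma\in L$. The complex $K_\sigma$ is the cone on $\bigcup_{\tau\supsetneq\sigma}K_\tau$, where the map is already defined. This union is homeomorphic to the link of $\sigma$, which is a full subcomplex of $L$. By~\eqref{eqn:vcd} and the universal coefficient theorem, its cohomology with any constant coefficients vanishes in degrees $\ge n$.

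Every map from the link to the $(n-1)$-connected complex $Y_\sigma$ is therefore null-homotopic. For $n\ge2$ this is obstruction theory. For $n=1$ the target is a connected graph, and the fundamental group of each component of the link has trivial image, since it does not surject onto $\IZ$. So the map extends over $K_\sigma$, and Lemma~\ref{lem:width} gives $\wid(L,N)\le n$.

Choose $U$ with $\widetilde H^{n-1}(L_U;\IZ)\ne0$. If $N=L$, then Corollary~\ref{cor:suspension} gives equality. Now assume the last hypothesis. Since $K$ is connected of type $V\notin N$, the width is at least $1$, so we may suppose $n\ge2$. If $s,t\in U$ are non-adjacent with groups of order two, then their common neighbours in $U$ form a possibly empty simplex $\Lambda_{st}$. The simplices of $N_U$ outside $L_U$ are the sets $\{s,t\}\cup\sigma$ for such pairs and $\sigma\subset\Lambda_{st}$, and each of them determines its pair. So $C_*(N_U,L_U)$ is the direct sum of the augmented chain complexes of the $\Lambda_{st}$, shifted up by two. Its cohomology is concentrated in degree $1$. Hence $\widetilde H^{n-1}(N_U;\IZ)\to\widetilde H^{n-1}(L_U;\IZ)$ is onto, and Corollary~\ref{cor:suspension} again gives equality.
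\end{proof}
\end{prop}

A \emph{tree decomposition} of $L$ is a finite tree $Y$ with non-empty subtrees $(Y_v)_{v\in V}$ such that $Y_v$ meets $Y_w$ whenever $v$ and $w$ are adjacent. Part~\ref{c2} below is a primary obstruction argument. A related criterion for the maximality of $\cat_\F$ appears in~\cite{EM26}.

\begin{prop}\label{prop:criteria}
Let $n=\vcd(W_L)$.
\begin{enumerate}
\item\label{c1} We have $\wid(L,N)\le1$ if and only if $L$ has a tree decomposition that is elementary as a mirrored complex.
\item\label{c2} Let $n\ge3$. Then $\wid(L,N)<n$ if and only if there is a mirrored, augmentation-preserving chain map $\xi\colon C_*(K)\to C_*(K(N))$ that vanishes in degrees $\ge n$.
\end{enumerate}
\begin{proof}
\ref{c1} In a tree decomposition, $Y_\sigma$ is a non-empty tree for every $\sigma\in L$ by Helly's theorem. So there is a mirrored map $K\to Y$, and Lemma~\ref{lem:width} applies. Conversely, lift a mirrored map from $K$ to an elementary mirrored graph to the universal covering tree. The smallest subcomplexes containing the images of $K$ and of the $K_v$ form an elementary tree decomposition.

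\ref{c2} Let $Y=K(N)^{(n-1)}$. A mirrored map $K\to Y$ can be made cellular, one cell at a time, while remaining mirrored. It then induces a chain map $\xi$ as stated.

Conversely, given $\xi$, the acyclic carrier lemma yields a mirrored chain homotopy $P$ with $c-\xi c=\partial Pc+P\partial c$. For an $(n-1)$-cell $c$ of $K$ of type $\sigma$, the cycle $\partial Pc$ is an element of $H_{n-1}(Y_\sigma)$. By the Hurewicz theorem, this group equals $\pi_{n-1}(Y_\sigma)$. Modify the inclusion $K^{(n-1)}\to Y$ on the interior of each such cell by subtracting this element. The result is a mirrored map that induces $c\mapsto c-\partial Pc$ in degree $n-1$. For an $n$-cell $e$ of type $\tau$, the equation $\xi e=0$ gives $\partial e-\partial P\partial e=0$. So the map extends over $e$ with values in $Y_\tau$, and we obtain a mirrored map $K^{(n)}\to Y$. Finally, the case $N=L$ of Proposition~\ref{prop:vcd} and Lemma~\ref{lem:width} provides a mirrored map $K\to K^{(n)}$.
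\end{proof}
\end{prop}

\begin{cor}\label{cor:vcd}
Let $G_L$ be a graph product of non-trivial amenable groups. Then $\cat_\AME(G_L)=\vcd(W_L)$ if no vertex group has order two, and also if $G_L$ is non-amenable and no induced $4$-cycle has groups of order two at a pair of opposite vertices. Whether $\cat_\AME(G_L)=\vcd(W_L)$ is decidable from $L$ and $N$.
\begin{proof}
The first statement combines Corollary~\ref{cor:main} and Proposition~\ref{prop:vcd}. For the second, compute $n=\vcd(W_L)$ by~\eqref{eqn:vcd}. Equality always holds for $n=0$, and for $n=1$ it holds if and only if $V\notin N$. For $n=2$ use Proposition~\ref{prop:criteria}~\ref{c1}. Contracting the edges whose endpoints have nested types shows that it suffices to inspect trees with at most $|V|$ vertices. For $n\ge3$, the condition in Proposition~\ref{prop:criteria}~\ref{c2} is a finite system of linear equations over $\IZ$.
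\end{proof}
\end{cor}

\section{Right-angled Coxeter groups from maps between spheres}\label{sec:stems}

It is classical that the Lusternik--Schnirelmann category of a two-cell complex depends on the homotopy class of the attaching map~\cite{BeHi60}. We use a two-cell complex to produce a similar dependence for the amenable category of groups. Fix a map $\alpha\colon S^a\to S^b$ with $a>b\ge1$, and put
\[
k=a-b+1\,,\qquad n=k+b+1=a+2\,.
\]
Let $M$ be the barycentric subdivision of the mapping cone of a simplicial approximation of $\alpha$. It is a flag complex of dimension $a+1$ with a full subcomplex $B\cong S^b$.

Let $O\cong S^{k-1}$ be the join of $k$ pairs of points. Let $D$ be obtained from $O$ by adding a vertex $\hat\tau$ for each simplex $\tau\in O$, including the empty one, and taking as simplices the sets
\[
\sigma\cup\{\hat\tau_1,\dots,\hat\tau_j\}\qquad\text{with }\sigma\in O,\ j\ge0,\ \sigma\subset\tau_1\subsetneq\dots\subsetneq\tau_j\,.
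\]
This is the standard triangulation of $O\times[0,1]$ with ends $O$ and its barycentric subdivision $O'$, together with a cone on $O'$. So $D$ is a flag $k$-ball with boundary $O$, and both $O$ and $O'$ are full subcomplexes. No new vertex is adjacent to two antipodal vertices of $O$.

Consider the flag complex
\[
L=(D*B)\cup(O*M)\,.
\]
Give the vertices of $O$ the group $\IZ/2$ and all other vertices the group $(\IZ/2)^2$. The graph product $W(\alpha)=G_L$ is a right-angled Coxeter group.

For a group $G$, let $E_\AME G$ be the classifying space for the family $\AME$. The \emph{Bredon bound} of $G$ is the supremum of all $j$ such that the restriction map
\[
H^j_G(E_\AME G;\calM)\to H^j(G;\calM(G/1))
\]
is non-zero for some Bredon module $\calM$. It is at most $\cat_\AME(G)$~\cite[Corollary~7.7]{CLM22}.

\begin{thm}\label{thm:stems}
The amenable category of $W(\alpha)$ equals $n$ if $\alpha$ is stably null-homotopic, and $n+1$ otherwise. The Bredon bound of $W(\alpha)$ is at most $n$.
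\begin{proof}
By Corollary~\ref{cor:main}, the amenable category is $\wid(L,N)$. An elementary set outside $L$ contains two antipodal vertices of $O$, and hence no vertex $\hat\tau$. Writing $\Delta$ for the full simplex on the vertices of $O$, we find
\[
N=(D*B)\cup(\Delta*M)\,.
\]
Collapsing the contractible subcomplex $\Delta*M$ turns the inclusion $L\to N$ into the collapse map
\[
c\colon L\to L/(O*M)=(D*B)/(O*B)\cong S^n\,.
\]
As $D*B$ is a ball with boundary $O*B$, this is the connecting map in the Puppe sequence of the pair $(O*M,O*B)=\Sigma^k(M,B)$. Hence $L\simeq S^{k+a+1}$, and $c$ corresponds to $\pm\Sigma^{k+1}\alpha$. Since $n\ge(a-b)+2$, this map lies in the Freudenthal stable range.

\emph{Lower bounds.} If $U$ is the vertex set of $O'*B$, then $L_U=N_U\cong S^{n-1}$. So $\wid(L,N)\ge n$ by Corollary~\ref{cor:suspension}. If $\alpha$ is stably essential, then $\Sigma L\to\Sigma N\simeq S^{n+1}$ is essential and cannot factor through an $n$-dimensional complex. The same corollary then gives $\wid(L,N)\ge n+1$.

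\emph{Upper bounds.} Let $q\colon\partial K(O*M)\to K(M)$ forget the coordinates indexed by vertices of $O$. Let $Y$ be obtained by attaching $\partial K(D*B)$ to $K(M)$ along the restriction of $q$ to $\partial K(O*B)$. Both pieces have dimension $n$. The map $q$ and the canonical map on $\partial K(D*B)$ combine to a cellular map $\rho\colon\partial K(L)\to Y$. Give $Y$ the mirrors $Y_v=\rho(K_v)$. Points of $K(M)$ have type in $\Delta*M$ and all other points have type in $L$, so $Y$ is elementary. Collapsing the contractible subcomplex $K(M)$ identifies $Y$ with $S^n$ up to homotopy, and $\rho$ with $c$.

The chamber $K$ is the cone on $\partial K(L)$, which contains all its mirrors. So every extension of $\rho$ over $K$ is mirrored. There is always an extension with values in the cone on $Y$, whence $\wid(L,N)\le n+1$ by Lemma~\ref{lem:width}. If $\alpha$ is stably null-homotopic, then $c$ is null-homotopic. In that case there is an extension with values in $Y$, whence $\wid(L,N)\le n$.

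\emph{The Bredon bound.} The complexes $\partial K(L)$ and $Y$ are homotopy equivalent to spheres of different dimensions. So for every $\alpha$, the map induced by $\rho$ on augmented cellular chain complexes is null-homotopic. It therefore extends to a mirrored, augmentation-preserving chain map $C_*(K)\to C_*(Y)$. Writing $G=W(\alpha)$, we obtain an induced $\IZ G$-chain map $C_*(X)\to C_*(X(Y))$.

The space $X$ is contractible and $X(Y)$ has amenable stabilisers. So there are cellular $G$-maps $EG\to X$ and $X(Y)\to E_\AME G$. The composition
\[
C_*(EG)\to C_*(X)\to C_*(X(Y))\to C_*(E_\AME G)
\]
vanishes in degrees above $n$. It preserves augmentations, its source is free, and its target is acyclic. Hence it is $\IZ G$-chain homotopic to the canonical map. The restriction map in Bredon cohomology factors through the map obtained from the canonical one by applying $\Hom_{\IZ G}(-,\calM(G/1))$. It is thus zero in degrees above~$n$.
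\end{proof}
\end{thm}

\begin{rem}
The Hopf map $S^3\to S^2$ gives a right-angled Coxeter group with amenable category $6$ and Bredon bound at most $5$. The gap can be made arbitrarily large. The power $W(\alpha)^r$ corresponds to the $r$-fold joins of $L$ and $N$, and the suspension of $L^{*r}\to N^{*r}$ is the $r$-th smash power of $\Sigma L\to\Sigma N$. So $\cat_\AME(W(\alpha)^r)\ge r(n+1)$ whenever $\alpha^r\neq0$ in the stable homotopy ring. The $r$-th tensor power of the chain map above shows that the Bredon bound is at most $rn$. One may take $r$ to be an odd prime $p$ and $\alpha$ to represent Toda's element $\beta_1$, since $\beta_1^p\ne0$~\cite[Section~4.4]{Rav86}.
\end{rem}

\end{document}
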